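\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing Assumptions}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\D{\EuScript{D}}
\def\cL{\mathcal{L}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\Id{\operatorname{Id}}
\def\loc{\text{loc}}
\def\e{\epsilon}
\def\la{\lambda}

\begin{document}

\title[Optimal regularity of periodic data conjugacy]
{Optimal regularity of periodic data conjugacy\\ for fiber bunched cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
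We study how regular a conjugacy $C(p)$ between the periodic data of two H\"older cocycles over a hyperbolic system must be to force their cohomology, when one of them is fiber bunched. For matrix cocycles we prove that a modulus of continuity $o(1/|\log r|)$ on some open set yields a H\"older conjugacy. In particular, any H\"older exponent suffices. This is optimal: the modulus $O(1/|\log r|)$ on the whole base does not yield even a continuous conjugacy. For Banach cocycles we show that it is enough for the modulus of $C$ at one periodic point to dominate the distortion along that single orbit. We also show that, in infinite dimensions, $C$ may be globally H\"older with any exponent below the bunching exponent while no continuous conjugacy exists.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

A basic problem for cocycles over hyperbolic systems is to recognize cohomology from the values over periodic orbits. Liv\v{s}ic \cite{Liv} solved it for abelian groups. Coboundaries are also characterized by their periodic data in $GL(d,\R)$ \cite{K11} and in Banach algebras \cite{GG}. Pairs of cocycles were treated by Parry \cite{Pa} for compact groups and by Schmidt \cite{Sch} under bounded distortion. Fiber bunched matrix cocycles with equal periodic data were treated by Backes \cite{B} and Sadovskaya \cite{S15}.

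When the periodic data are only conjugate, the conjugating maps $C(p)$ need some regularity, since their boundedness is not enough \cite{S13}. The general result is due to Sadovskaya, in \cite{S15} for matrices and in \cite[Theorem 1.9]{S17} for operators on a Banach space. It requires $C(p)$ to be H\"older at a periodic point with the same exponent $\beta$ for which the cocycles are fiber bunched. Weaker assumptions are known to suffice for special classes. Continuity at a point is enough for $GL(2,\R)$ cocycles with one Lyapunov exponent \cite{S13}. Kalinin and Sadovskaya \cite{KS26} showed, without assuming bunching, that any H\"older exponent at a periodic point is enough if the periodic spectrum is sufficiently narrow, and that boundedness is enough if one cocycle is constant and diagonalizable over $\mathbb C$. For diffeomorphism cocycles see \cite{S26}. In this paper we find the regularity thresholds for general fiber bunched cocycles. They turn out to be very different in finite and infinite dimensions.

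Let $V$ be a real Banach space and let $GL(V)$ be its group of invertible bounded operators. We call a $GL(V)$-valued function H\"older if it and its pointwise inverse are H\"older in the operator norm.

\begin{definition}
A {\em cocycle} $\A$ over a homeomorphism $f:X\to X$ is given by a function $x\mapsto \A_x\in GL(V)$ and its iterates
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots \A_x,\qquad \A^{-n}_x=(\A^n_{f^{-n}x})^{-1},\qquad n\in\N .
$$
It is {\em $\beta$-H\"older} if $x\mapsto\A_x$ is. Its {\em distortion} is $Q_\A(x,n)=\|\A^n_x\|\,\|(\A^n_x)^{-1}\|$.
\end{definition}

\begin{assumptions}
Throughout, $(X,f)$ is a hyperbolic system as in Section~\ref{base}, with contraction and expansion rates $\nu<1<\hat\nu$, and $\A$, $\B$ are $\beta$-H\"older $GL(V)$-valued cocycles over $f$, where $0<\beta\le1$.
\end{assumptions}

For a scalar function $\phi$ we write $\phi^n_x=\phi(f^{n-1}x)\cdots\phi(x)$.

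\begin{definition}
The cocycle $\A$ is {\em fiber bunched} if for some $\theta<1$ and $c>0$,
\begin{equation}\label{fb}
Q_\A(x,n)\cdot\max\{\nu^n_x,\,1/\hat\nu^n_x\}^{\beta}\le c\,\theta^n\quad\text{for all }x\in X,\ n\in\N .
\end{equation}
\end{definition}

This is the pointwise condition used in \cite{S17}.

\begin{definition}
A {\em conjugacy} between $\A$ and $\B$ is a function $\bar C:X\to GL(V)$ with $\A_x=\bar C(fx)\B_x\bar C(x)^{-1}$ for all $x$. The cocycles are {\em continuously (H\"older) cohomologous} if there is a continuous (H\"older) conjugacy. They have {\em conjugate periodic data over} $U\subset X$ if for each periodic $p\in U$ there is $C(p)\in GL(V)$ with
$$
\A^n_p=C(p)\,\B^n_p\,C(p)^{-1}\quad\text{whenever }f^np=p .
$$
We omit $U$ when $U=X$.
\end{definition}

We only use periodic points in an open set. The next proposition, a local version of \cite[Corollary 1.7]{S17}, lets us assume bunching for just one cocycle.

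\begin{proposition}\label{bunching}
Let $\A$ be fiber bunched. If $\A$ and $\B$ have conjugate periodic data over a non-empty open set, with $C(p)$ and $C(p)^{-1}$ bounded, then $\B$ is fiber bunched.
\end{proposition}

Our main result concerns matrix cocycles.

\begin{theorem}\label{main}
Let $V=\R^d$ and let $\A$ be fiber bunched. Suppose that $\A$ and $\B$ have conjugate periodic data over a non-empty open set $U_0$, and that for all periodic $p,q\in U_0$,
\begin{equation}\label{modulus}
\|C(p)-C(q)\|\le\omega(\dist(p,q)),\quad\text{where }\ \omega(r)=o(1/|\log r|)\ \text{ as }r\to0 .
\end{equation}
Then for each periodic $p_0\in U_0$ there is exactly one H\"older conjugacy $\bar C$ between $\A$ and $\B$ with $\bar C(p_0)=C(p_0)$.

Fiber bunching can be replaced by the assumption that both cocycles have H\"older holonomies, as in Definition \ref{hol}. This holds, for example, for all locally constant cocycles over subshifts of finite type.
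\end{theorem}

\begin{corollary}
If one of two matrix cocycles is fiber bunched, then they are H\"older cohomologous if and only if their periodic data are conjugate by a function that is H\"older with some positive exponent.
\end{corollary}

Even the corollary does not reduce to the case of equal periodic data, since conjugating $\B$ by $C$ lowers its H\"older exponent and can destroy bunching. Moreover, H\"older cohomologous fiber bunched cocycles may have no $\beta$-H\"older conjugacy, and no conjugacy intertwining their holonomies \cite[Proposition 4.4]{KS16}. So the usual construction along homoclinic orbits cannot produce $\bar C$. Instead, we obtain it from an extension result for invariant subbundles, Proposition \ref{extension}.

The modulus in \eqref{modulus} is optimal. In particular, a continuous conjugacy of the periodic data does not imply continuous cohomology.

\begin{theorem}\label{sharp}
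For every hyperbolic system and every $d\ge6$ there are Lipschitz $SL(d,\R)$-valued cocycles $\A$ and $\B$, arbitrarily close to the identity and hence fiber bunched, with the following properties. Their periodic data are conjugate by a continuous function $C:X\to SL(d,\R)$ with modulus of continuity $O(1/|\log r|)$, but they are not continuously cohomologous.
\end{theorem}

We turn to arbitrary Banach spaces and to regularity at a single point. Here the modulus of $C$ needs to be compared only with the distortion along one orbit.

\begin{theorem}\label{banach}
Let $\A$ be fiber bunched, and let $\A$ and $\B$ have conjugate periodic data over a neighborhood of a point $p_0=f^kp_0$. Put $\rho=\max\{\nu^k_{p_0},1/\hat\nu^k_{p_0}\}$ and
$\omega_0(r)=\sup\{\|C(p)-C(p_0)\|:\dist(p,p_0)\le r\}$. If
\begin{equation}\label{onepoint}
\liminf_{n\to\infty}\;Q_\A(p_0,nk)\,\omega_0(\rho^n)=0,
\end{equation}
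then there is exactly one $\beta$-H\"older conjugacy $\bar C$ with $\bar C(p_0)=C(p_0)$.
\end{theorem}

If $C$ is $\beta$-H\"older at $p_0$, then \eqref{onepoint} follows from \eqref{fb}, so this theorem contains \cite[Theorem 1.9]{S17}. If the spectrum of $\A^k_{p_0}$ lies on a circle centered at $0$, then any H\"older exponent at $p_0$ suffices. If $Q_\A(p_0,n)$ is bounded, then continuity at $p_0$ suffices. The $GL(2,\R)$ example in Section \ref{ex one} shows that \eqref{onepoint} cannot be weakened to boundedness of the sequence. It also shows that the open set in Theorem \ref{main} cannot be replaced by a point.

Finally, Theorem \ref{main} fails in infinite dimensions for the whole range of exponents below $\beta$.

\begin{theorem}\label{infinite}
Let $f$ be the full shift on two symbols and let $0<\alpha<\beta\le1$. There are a separable Banach space $V$ and Lipschitz $GL(V)$-valued cocycles $\A$ and $\B$ satisfying \eqref{fb} whose periodic data are conjugate by an $\alpha$-H\"older function $C:X\to GL(V)$, but which are not continuously cohomologous.
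\end{theorem}

We do not determine the best exponent for Hilbert spaces, nor whether continuity of $C$ on $X$ suffices for $2\le d\le5$.

\section{Hyperbolic systems and holonomies}\label{base}

\subsection{The base}
A {\em hyperbolic system} is a transitive Anosov diffeomorphism of a compact connected manifold, a mixing diffeomorphism of a locally maximal hyperbolic set, or a mixing subshift of finite type. In the last case the metric is $\dist(x,y)=\nu^{\min\{|i|\,:\,x_i\ne y_i\}}$ with a constant $\nu\in(0,1)$, and $\hat\nu=1/\nu$. We assume that $X$ is infinite. We use the following standard properties, see \cite{KH}. The letter $c$ denotes constants that may change from line to line.

\vskip.1cm
\noindent{\bf (B1)} The maps $f^{\pm1}$ are Lipschitz with a constant $\Lambda>1$. There are continuous functions $\nu$, $\hat\nu$ and a number $\la<1$ with $0<\nu,\,1/\hat\nu\le\la$ such that for $n\in\N$,
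$$
\begin{aligned}
\dist(f^nx,f^ny)&\le\nu^n_x\,\dist(x,y) &&\text{if }y\in W^s_{\loc}(x),\\
\dist(f^{-n}x,f^{-n}y)&\le\dist(x,y)/\hat\nu^n_{f^{-n}x} &&\text{if }y\in W^u_{\loc}(x).
\end{aligned}
$$

\noindent{\bf (B2)} For nearby $x,y$ the set $W^s_{\loc}(x)\cap W^u_{\loc}(y)$ is a single point $[x,y]$. It is H\"older in $(x,y)$ and lies within $c\dist(x,y)$ of $x$ and $y$. There is $\delta_0>0$ such that if $\dist(f^ix,f^iy)\le\delta\le\delta_0$ for $0\le i\le n$, then for these $i$,
$$
f^i[x,y]=[f^ix,f^iy]\quad\text{and}\quad\dist(f^ix,f^iy)\le c\,\delta\la^{\min\{i,n-i\}} .
$$

\noindent{\bf (B3)} The periodic points are dense, and so is every stable and unstable leaf. Hence $W^u(x)\cap W^s(y)$ is dense for all $x,y$. There is a dense orbit.

\vskip.1cm
\noindent{\bf (B4)} (Closing.) If $\delta=\dist(x,f^nx)$ is small, there is $p=f^np$ with $\dist(f^ix,f^ip)\le c\,\delta\la^{\min\{i,n-i\}}$ for $0\le i\le n$.

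\vskip.1cm
\noindent{\bf (B5)} (Specification.) For each non-empty open $U$ there is $N_0$ such that for all $x$ and $n$ there is $q=f^{n+2N_0}q\in U$ with $\dist(f^{N_0+i}q,f^ix)\le\delta_0$ for $0\le i\le n$.

\subsection{Holonomies}
\begin{definition}\label{hol}
A H\"older cocycle $\A$ has {\em H\"older holonomies} if there are operators $H^s_{x,y}$ for $y\in W^s(x)$ and $H^u_{x,y}$ for $y\in W^u(x)$ such that each family satisfies
\begin{itemize}
\item[(H1)] $H_{x,x}=\Id$ and $H_{y,z}H_{x,y}=H_{x,z}$;
\item[(H2)] $\A_yH_{x,y}=H_{fx,fy}\A_x$;
\item[(H3)] $H_{x,y}$ is H\"older in $(x,y)$ on the set of pairs with $y$ in the local leaf of $x$.
\end{itemize}
\end{definition}

In finite dimensions this property passes to direct sums, tensor products, duals, and exterior powers. Fiber bunching does not, which is why we work with this larger class.

If $\A$ is fiber bunched, then by \cite[Proposition 4.2]{S17} the limits
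\begin{equation}\label{standard}
H^{\A,s}_{x,y}=\lim_{n\to\infty}(\A^n_y)^{-1}\A^n_x,\qquad H^{\A,u}_{x,y}=\lim_{n\to\infty}(\A^{-n}_y)^{-1}\A^{-n}_x
\end{equation}
exist on stable and unstable leaves respectively, satisfy (H1) and (H2), and obey
\begin{equation}\label{H4}
\|H_{x,y}-\Id\|\le c\dist(x,y)^\beta\quad\text{on local leaves.}
\end{equation}
They also satisfy (H3). Indeed, for $y\in W^s_{\loc}(x)$, (H2), \eqref{H4} and \eqref{fb} give
$$
\|H^s_{x,y}-(\A^n_y)^{-1}\A^n_x\|=\|(\A^n_y)^{-1}(H^s_{f^nx,f^ny}-\Id)\A^n_x\|\le c\,\theta^n .
$$
The $\beta$-H\"older constant of $(\A^n_y)^{-1}\A^n_x$ grows at most exponentially in $n$. Taking $n$ to be a small multiple of the absolute value of the logarithm of the distance between two pairs yields (H3). The unstable case is symmetric. For a locally constant cocycle over a subshift the sequences in \eqref{standard} stabilize, so it has H\"older holonomies without any bunching.

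Applying (H2) and \eqref{H4} to the pairs $x,[x,y]$ and $[x,y],y$, we see that if $\A$ is fiber bunched and $\dist(f^ix,f^iy)\le\delta\le\delta_0$ for $0\le i\le n$, then
\begin{equation}\label{shadow}
\A^n_y=(\Id+R)\,\A^n_x\,(\Id+R'),\quad\text{where }\ \|R\|,\|R'\|\le c\,\delta^\beta .
\end{equation}

\section{Proof of Proposition \ref{bunching}}

Growth estimates from periodic data go back to \cite{K11}; for Banach cocycles see \cite{GG,KS19}. We need a local version, which has a short direct proof.

\begin{lemma}\label{growth}
Let $\D$ be a H\"older Banach cocycle, and let $\pi_x$ be a H\"older family of non-zero projections whose ranges satisfy $\D_xF_x=F_{fx}$. Suppose that $\|\D^n_p|F_p\|\le M$ whenever $n\in\N$ and $p=f^np$ lies in a given non-empty open set $U$. Then for each $\e>0$ we have $\|\D^n_x|F_x\|\le c_\e e^{\e n}$ for all $x\in X$ and $n\in\N$.
\end{lemma}

\begin{proof}
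The function $G_x=\D_x\pi_x$ is H\"older with some exponent $\gamma$. Its products along orbits are $G^n_x=\D^n_x\pi_x$ for $n\ge1$, and we set $G^0_x=\Id$. They satisfy
\begin{equation}\label{telescope}
G^n_x-G^n_p=\sum_{i=0}^{n-1}G^{n-1-i}_{f^{i+1}p}\,(G_{f^ix}-G_{f^ip})\,G^i_x .
\end{equation}
The sequence $a_n=\max_x\|G^n_x\|$ is submultiplicative. So for $\chi=\lim\frac1n\log a_n$ we have $e^{\chi n}\le a_n\le c_\e e^{(\chi+\e)n}$. We must show that $\chi\le0$.

Fix $\delta>0$. Choose $x$ with $\|G^n_x\|=a_n$, and put $m=\lceil\delta n\rceil$ and $j=N_0+m$. Apply (B5) to the segment $f^{-m}x,\dots,f^{n+m}x$. By (B2) we get $q=f^{n+2j}q\in U$ such that $p=f^jq$ satisfies $\dist(f^ip,f^ix)\le c\la^m$ for $0\le i\le n$. For $\e<\gamma\delta|\log\la|$, \eqref{telescope} gives
$$
\|G^n_x-G^n_p\|\le c'_\e\,n\,e^{(\chi+\e)n}\la^{\gamma\delta n}=o(e^{\chi n}).
$$
Thus $\|G^n_p\|\ge e^{\chi n}/2$ for large $n$. On the other hand, $\D^{n+2j}_q=\D^j_{f^np}\D^n_p\D^j_q$, so $\|G^n_p\|\le cMK^{2j}$, where $K\ge1$ bounds $\|\D_y^{-1}\|$. Hence $\chi\le2\delta\log K$, and $\delta$ is arbitrary.
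\end{proof}

To prove the proposition, take a Lipschitz function $\phi$ with $\theta^{-1/2}\nu^\beta\le\phi\le\theta^{-1}\nu^\beta$. Consider the cocycle $\D_xT=\phi(x)\B_xT\B_x^{-1}$ on the space of bounded operators on $V$. Testing on rank one operators gives $\|\D^n_x\|=\phi^n_x\,Q_\B(x,n)$. For $p=f^np$ in the given open set we have $Q_\B(p,n)\le c\,Q_\A(p,n)$, so $\|\D^n_p\|$ is bounded by \eqref{fb}. Lemma \ref{growth} with $\pi_x=\Id$ yields $Q_\B(x,n)(\nu^n_x)^\beta\le c_\e e^{\e n}\theta^{n/2}$. The same argument applies to $1/\hat\nu$ in place of $\nu$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Extension of invariant subbundles}
We say that a map from an open subset of $X$ to a Euclidean space or a Grassmannian is {\em of class $\cL$} if near each point it has a modulus of continuity $o(1/|\log r|)$. This class contains the H\"older maps. It is preserved by H\"older changes of the variable and by smooth operations on the values.

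In this subsection $\D$ is a H\"older cocycle with H\"older holonomies on a finite dimensional Euclidean space $E$, and $U\subset X$ is a non-empty open $f$-invariant set. By (B3), $U$ is dense. Subbundles of $X\times E$ are viewed as maps to a Grassmannian.

\begin{proposition}\label{extension}
Let $F$ be a $\D$-invariant subbundle of class $\cL$ over $U$.
\begin{itemize}
\item[(a)] $F$ extends to a H\"older invariant subbundle $\bar F$ over $X$.
\item[(b)] If $R$ is a continuous invariant subbundle over $X$ preserved by the stable holonomies, then $\dim(\bar F_x\cap R_x)$ does not depend on $x$.
\end{itemize}
\end{proposition}

Exterior powers will reduce this to an invariant line bundle $L$ of class $\cL$ over $U$. For such $L$ and every $x\in X$ we put
$$
L^s_x=\operatorname{span}\{H^s_{y,x}L_y:\ y\in W^s(x)\cap U\},
$$
and we define $L^u_x$ in the same way. Both contain $L_x$ when $x\in U$.

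\begin{lemma}\label{saturation}
$L^s$ is a subbundle of class $\cL$ over $X$, invariant under $\D$ and $H^s$. The same holds for $L^u$ and $H^u$.
\end{lemma}

\begin{proof}
Invariance follows from (H1) and (H2). Let $x_0\in X$ and $y_0\in W^s(x_0)\cap U$. Fix a large $n$, and for $x$ near $x_0$ put $y(x)=f^{-n}[f^nx,f^ny_0]$. Then $y(x_0)=y_0$ and $y(x)\in W^s(x)\cap U$. Both $y(x)$ and $H^s_{y(x),x}$ are H\"older in $x$, by (B2), (H2) and (H3). If $\xi$ is a non-vanishing section of $L$ of class $\cL$ near $y_0$, then
\begin{equation}\label{sections}
v(x)=H^s_{y(x),x}\,\xi(y(x))\in L^s_x
\end{equation}
is of class $\cL$ near $x_0$. The values at $x_0$ of such sections span $L^s_{x_0}$. So the set where $\dim L^s_x$ is maximal is open. It is a union of stable leaves, and every leaf meets it, so it equals $X$. Thus $L^s$ has local frames of the form \eqref{sections}.
\end{proof}

The next lemma is the source of the threshold $1/|\log r|$. For $x\in U$ let $\hat\D^n_x=\D^n_x/\|\D^n_x|L_x\|$. This cocycle is isometric on $L$, and $\|\hat\D_x\|\le K:=\max_y Q_\D(y,1)$.

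\begin{lemma}\label{gronwall}
Let $x\in U$, $0\ne v\in E$ and $n_0\in\N$. If $\tan\angle(\D^n_xv,L_{f^nx})\le1/(2Kn)$ for all $n\ge n_0$, then
$$
\dist(\hat\D^n_xv,L_{f^nx})\le K^{n_0}n^{-1/2}\|v\|\quad\text{for all }n\ge n_0 .
$$
\end{lemma}

\begin{proof}
Let $a_n$ and $b_n$ be the lengths of the components of $\hat\D^n_xv$ along $L_{f^nx}$ and orthogonal to it. For $n\ge n_0$ we have $b_n\le a_n/(2Kn)$, and so
$a_{n+1}\le a_n+Kb_n\le(1+\frac1{2n})a_n$. Hence $a_n\le2K^{n_0}\sqrt n\,\|v\|$, and the bound for $b_n$ follows.
\end{proof}

If $y\in W^s(x)$ and $0\ne v\in H^s_{y,x}L_y$, then $\D^n_xv\in H^s_{f^ny,f^nx}L_{f^ny}$, and $\dist(f^nx,f^ny)$ decays exponentially. Hence, if the orbit of $x$ stays in a compact subset of $U$,
\begin{equation}\label{angle}
\angle(\D^n_xv,L_{f^nx})=o(1/n).
\end{equation}

\begin{lemma}\label{global}
Proposition \ref{extension} holds when $U=X$.
\end{lemma}

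\begin{proof}
First let $F=L$ be a line bundle, and put $W=L^s$. Cover $X$ by finitely many compact sets on which $W$ has frames of the form \eqref{sections}. For the vectors of these frames, \eqref{angle} holds uniformly in $x$. By Lemma \ref{gronwall}, the norms of the maps induced by $\hat\D^n_x$ on $W/L$ tend to zero uniformly in $x$. By submultiplicativity they are at most $c\tau^n$ for some $\tau<1$.

Let $P_x$ be the orthogonal projection onto $L_x$. For $v\in W_x$, consecutive terms of the sequence $(\hat\D^n_x|L_x)^{-1}P_{f^nx}\hat\D^n_xv$ differ by at most $c\tau^n\|v\|$. Its limit $\Pi_xv$ defines a continuous family of projections $\Pi_x:W_x\to L_x$ with $\|\hat\D^n_x(v-\Pi_xv)\|\le c\tau^n\|v\|$. Therefore
\begin{equation}\label{cone}
\sin\angle(\D^n_xv,L_{f^nx})\le c\,\tau^n\|v\|/\|\Pi_xv\|\quad\text{if }v\in W_x\text{ and }\Pi_xv\ne0 .
\end{equation}

Choose a small $\delta$ such that $\|\Pi_xv\|\ge\|v\|/2$ whenever $v\in H^s_{y,x}L_y$, $y\in W^s_{\loc}(x)$ and $\dist(x,y)\le\delta$. If $y\in W^s_{\loc}(x)$ and $\dist(x,y)\le\delta\Lambda^{-n}$, this applies to the pair $f^{-n}x,f^{-n}y$. Then \eqref{cone} gives $\angle(H^s_{y,x}L_y,L_x)\le c\tau^n$. Together with (H3), this shows that $L$ is uniformly H\"older along local stable leaves. Reversing time gives the same along unstable leaves, so $L$ is H\"older by (B2).

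Let $R$ be as in (b). The dimension of $R_x\cap W_x$ is upper semicontinuous and constant along the dense stable leaves. Hence it is constant, and $R\cap W$ is a continuous invariant subbundle. The closed invariant set $X_1=\{x:L_x\subset R_x\}$ is contained in the open set $X_2=\{x:\Pi_x(R_x\cap W_x)\ne0\}$. If $p=f^kp\in X_2$, then by \eqref{cone} there is $v\in R_p$ such that the lines spanned by $\D^{nk}_pv\in R_p$ converge to $L_p$. So $p\in X_1$. Since periodic points are dense, $X_1=X_2$. By transitivity this set is empty or equals $X$, which is (b) for $L$.

Now let $F$ have rank $k$. We apply the above to the line bundle $\bigwedge^kF$ and the cocycle $\bigwedge^k\D$. The Pl\"ucker embedding shows that $F$ is H\"older. For $1\le j\le k$, a basis adapted to $F_x$ and $R_x$ shows that
$$
\dim(F_x\cap R_x)\ge j\iff{\textstyle\bigwedge^kF_x\subset\big(\bigwedge^jR_x\big)\wedge\big(\bigwedge^{k-j}E\big)} .
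$$
The last spaces form a continuous subbundle invariant under the cocycle and its stable holonomies. So this condition holds everywhere or nowhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
By Lemma \ref{global} it remains to prove (a). Let $F=L$ be a line bundle. By Lemmas \ref{saturation} and \ref{global}, the bundles $L^s$ and $L^u$ are H\"older, and $\dim(L^u_x\cap L^s_x)$ is constant. So $\bar L=L^s\cap L^u$ is a H\"older invariant subbundle that contains $L$ over $U$.

Take $q=f^kq\in U$ and let $T=\hat\D^k_q$. By \eqref{angle} and Lemma \ref{gronwall}, $T^n\to0$ on $L^s_q/L_q$. Reversing time, $T^{-n}\to0$ on $L^u_q/L_q$. Both hold on $\bar L_q/L_q$, so this space is zero. Hence $\bar L$ has rank one and extends $L$.

If $F$ has rank $k$, we extend $\bigwedge^kF$. As $U$ is dense, the extension takes values in the closed image of the Pl\"ucker embedding, and so it defines $\bar F$.
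\end{proof}

We call a function $e$ with values in $E$ {\em invariant} if $\D_xe(x)=e(fx)$.

\begin{corollary}\label{functions}
A locally H\"older invariant function $e:U\to E$ extends to a H\"older invariant function on $X$. If the extension vanishes at a point, it is zero.
\end{corollary}

\begin{proof}
Apply Proposition \ref{extension} to $\D\oplus1$ and the line bundle spanned by $(e,1)$. By (b) with $R=E\oplus0$, the extended line is never contained in $R$, so $e$ extends. The second statement is (b) with $R=0\oplus\R$.
\end{proof}

\subsection{A subbundle with trivial periodic data}
By \eqref{modulus}, $C$ extends to a matrix-valued function of class $\cL$ on $U_0$, and $C^{\pm1}$ are bounded near $p_0$. If $\A$ is fiber bunched, then so is $\B$ by Proposition \ref{bunching}. So in either case both cocycles have H\"older holonomies. Then so does the cocycle
$$
\D_xT=\A_xT\B_x^{-1}
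$$
on the space $E$ of $d\times d$ matrices. Conjugacies are exactly the $\D$-invariant functions with invertible values. For $x\in X$ let
$$
F_x=\operatorname{span}\{(\D^j_x)^{-1}C(f^jx):\ j\in\Z,\ f^jx\in U_0\}.
$$
Then $\D_xF_x=F_{fx}$, and $\dim F_x$ is lower semicontinuous. The set $U$ where this dimension is maximal is open and invariant, and $F$ is a non-zero subbundle of class $\cL$ over $U$. If $p=f^np$ and $f^jp\in U_0$, then $\D^n_{f^jp}$ fixes $C(f^jp)$. Hence
\begin{equation}\label{trivial}
\D^n_p|F_p=\Id\quad\text{whenever }p=f^np .
\end{equation}
Let $\bar F$ be the H\"older extension of $F|U$ given by Proposition \ref{extension}. Since $U$ is dense, $C(x)\in\bar F_x$ for all $x\in U_0$. By \eqref{trivial} and Lemma \ref{growth}, applied in both time directions,
\begin{equation}\label{subexp}
\|\D^n_x|\bar F_x\|\le c_\e e^{\e|n|}\quad\text{for all }x\in X,\ n\in\Z,\ \e>0 .
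\end{equation}

\subsection{Construction of the conjugacy}
We now use the dense orbit argument of Liv\v{s}ic inside $U$. Let $\pi_x$ be the orthogonal projection onto $\bar F_x$, let $G_x=\D_x\pi_x$, and let $\gamma$ be a H\"older exponent of $\pi$ and $G$. Let $U_1$ be a ball of sufficiently small radius centered at a point of $U$.

Suppose that $x,f^nx\in U_1$, where $n\ge1$, and put $\delta=\dist(x,f^nx)$ and $m_i=\min\{i,n-i\}$. The point $p=f^np$ given by (B4) lies in $U$, so $G^n_p=\pi_p$. On $\bar F$ we have $\D^{n-1-i}_{f^{i+1}p}=\D^{-i-1}_{f^{i+1}p}$ by \eqref{trivial}. Also $G^i_x=\D^{i-n}_{f^nx}G^n_x$ for $i\ge1$. Thus \eqref{subexp} gives
$$
\|G^{n-1-i}_{f^{i+1}p}\|\le c\,e^{\e m_i}\quad\text{and}\quad\|G^i_x\|\le c\,e^{\e m_i}(1+\|G^n_x\|).
$$
We fix $\e<\gamma|\log\la|/2$. Since $\|G_{f^ix}-G_{f^ip}\|\le c\,\delta^\gamma\la^{\gamma m_i}$, \eqref{telescope} yields
$$
\|G^n_x-\pi_p\|\le c\,\delta^\gamma(1+\|G^n_x\|),
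$$
where $c$ does not depend on $U_1$. As $U_1$ is small, it follows that $\|G^n_x\|\le3$ and
\begin{equation}\label{return}
\|\D^n_xv-v\|\le c\,\dist(x,f^nx)^\gamma\|v\|\le\|v\|/2\quad\text{for all }v\in\bar F_x .
\end{equation}

Take $z\in U_1$ with dense orbit. For $v\in\bar F_z$ put $e_v(f^nz)=\D^n_zv$, $n\in\Z$. By \eqref{return}, on the part of the orbit in $U_1$ the function $e_v$ is bounded by $2\|v\|$, and therefore it is H\"older there. By invariance it is H\"older on the part in each $f^nU_1$. So it extends to a locally H\"older invariant function on $\bigcup_{n\in\Z}f^nU_1$. By Corollary \ref{functions} it extends to a H\"older invariant function on $X$, which is a section of $\bar F$ by continuity.

The linear map $v\mapsto e_v(p_0)$ from $\bar F_z$ to $\bar F_{p_0}$ is injective by the same corollary, and hence onto. We choose $v$ with $e_v(p_0)=C(p_0)$ and set $\bar C=e_v$. The graph $\{(w,\bar C(x)w):w\in\R^d\}$ is a H\"older invariant subbundle for $\B\oplus\A$. By Proposition \ref{extension}(b) with $R=\R^d\oplus0$, the dimension of $\ker\bar C(x)$ is constant. So $\bar C$ is invertible everywhere and is a H\"older conjugacy.

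Finally, the difference of two H\"older conjugacies that agree at $p_0$ is an invariant function vanishing at $p_0$. It is zero by Corollary \ref{functions}. \qed

\section{Proof of Theorem \ref{banach}}

We use the homoclinic construction of \cite{Pa,Sch,B,S15,S17}. The additional observation is that the error coming from $C(p)$ is conjugated only by powers of the return map at $p_0$.

Since $Q_\A\ge1$, \eqref{onepoint} implies that $C$ is continuous at $p_0$. So $\B$ is fiber bunched by Proposition \ref{bunching}. Replacing $\B$ by $C(p_0)\B C(p_0)^{-1}$ and $C(p)$ by $C(p)C(p_0)^{-1}$, we may assume that $C(p_0)=\Id$ and $\A^k_{p_0}=\B^k_{p_0}=:P$. Put $Q_n=\|P^n\|\,\|P^{-n}\|$. By \eqref{fb}, $Q_n\rho^{n\beta}\to0$. On $W^s(p_0)$ and $W^u(p_0)$ respectively we define
$$
C^s(x)=H^{\A,s}_{p_0,x}H^{\B,s}_{x,p_0}\quad\text{and}\quad C^u(x)=H^{\A,u}_{p_0,x}H^{\B,u}_{x,p_0}.
$$
We claim that for $m\in\{0,1\}$,
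\begin{equation}\label{match}
\A^m_x\,C^u(x)=C^s(f^mx)\,\B^m_x\quad\text{if }x\in W^u(p_0)\text{ and }f^mx\in W^s(p_0).
\end{equation}

Fix such $x$, and let $x_n=f^{-nk}x$ and $N=2nk+m$. The points $x_n$ and $f^Nx_n$ are $O(\rho^n)$-close to $p_0$. By (B4), for large $n$ there is $q_n=f^Nq_n$ whose orbit stays $O(\rho^n)$-close to that of $x_n$ for $N$ steps. The errors in \eqref{shadow} are $O(\rho^{n\beta})$, so they still tend to zero after conjugation by $P^{\pm n}$. Hence, by \eqref{standard},
$$
\lim_{n\to\infty}P^{-n}\A^N_{q_n}P^{-n}=\lim_{n\to\infty}P^{-n}\A^N_{x_n}P^{-n}=H^{\A,s}_{f^mx,p_0}\,\A^m_x\,H^{\A,u}_{p_0,x},
$$
and likewise for $\B$. For some $n_0$ we have $\dist(q_n,p_0)\le\rho^{n-n_0}$, and $Q_n\le Q_{n_0}Q_{n-n_0}$. So by \eqref{onepoint} both $P^nC(q_n)P^{-n}$ and $P^{-n}C(q_n)P^n$ tend to $\Id$ along a common subsequence. Passing to the limit in
$$
\big(P^{-n}\A^N_{q_n}P^{-n}\big)\big(P^nC(q_n)P^{-n}\big)=\big(P^{-n}C(q_n)P^n\big)\big(P^{-n}\B^N_{q_n}P^{-n}\big),
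$$
we see that the limits for $\A$ and $\B$ are equal. This is \eqref{match}.

Taking $m=0$, we get $C^s=C^u=:\bar C$ on the dense set $\mathcal H=W^s(p_0)\cap W^u(p_0)$. If $x,y\in\mathcal H$ are close, then $[x,y]\in\mathcal H$, and (H1) and \eqref{H4} give
$$
\bar C(y)=(\Id+R)\,\bar C(x)\,(\Id+R'),\quad\text{where }\ \|R\|,\|R'\|\le c\dist(x,y)^\beta .
$$
The same holds for $\bar C^{-1}$. Using a finite net in $\mathcal H$, we see that $\bar C^{\pm1}$ are bounded, and then that they are $\beta$-H\"older. So $\bar C$ extends to a $\beta$-H\"older function $X\to GL(V)$.

If $x\in W^u(p_0)$ and $y\in\mathcal H$ tends to $x$, then $z=[y,x]\in\mathcal H$ tends to $x$, and $\bar C(z)=H^{\A,u}_{x,z}C^u(x)H^{\B,u}_{z,x}\to C^u(x)$. Thus $\bar C=C^u$ on $W^u(p_0)$, and similarly $\bar C=C^s$ on $W^s(p_0)$. Now \eqref{match} with $m=1$ is the conjugacy equation on the dense set $W^u(p_0)\cap W^s(f^{-1}p_0)$. So it holds on $X$.

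If $\tilde C$ is any $\beta$-H\"older conjugacy with $\tilde C(p_0)=\Id$, then for $x\in W^s(p_0)$,
$$
\tilde C(x)=\big((\A^{nk}_x)^{-1}P^n\big)\big(P^{-n}\tilde C(f^{nk}x)P^n\big)\big(P^{-n}\B^{nk}_x\big)\to C^s(x).
$$
As $W^s(p_0)$ is dense, $\tilde C=\bar C$. \qed

\section{Examples and proofs of Theorems \ref{sharp} and \ref{infinite}}

\subsection{A common scheme}
Suppose that $\ell:V\to Y$ and $j:Y\to V$ are bounded operators with $\ell j=\Id$, and that $\ell\A_x=S\ell$ for some $S\in GL(Y)$. We define
\begin{equation}\label{defB}
\B_x=\A_x(\Id-j\ell)+jS\ell .
\end{equation}
Then $\B_x=\A_x$ on $\ker\ell$, $\B_xj=jS$, and $\ell\B_x=S\ell$. Suppose that for each $p=f^np$ we have $s(p):Y\to V$ with $\ell s(p)=\Id$ and $\A^n_ps(p)=s(p)S^n$. Then
\begin{equation}\label{defC}
C(p)=\Id+(s(p)-j)\ell,\qquad C(p)^{-1}=\Id-(s(p)-j)\ell
\end{equation}
conjugates the periodic data, as one checks on $\ker\ell$ and on $jY$.

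If $Y=\R$ and $S=1$, we regard $j$ and $s(p)$ as vectors. Then $\B$ fixes $j$. So the cocycles are not continuously cohomologous if $\A$ has no non-zero continuous invariant function.

\subsection{Regularity at one point}\label{ex one}
This example is a variant of the triangular ones in \cite{PW,S13}. Let $f$ be the full shift on $\{-1,0,1\}$, and let $\kappa=\nu^\alpha$ with $0<\alpha<\beta$. We put $\A_x=\Id$ if $x_0=0$, and otherwise
$$
\A_x(u,t)=(\kappa u+(1-\kappa)x_0t,\ t).
$$
Then $Q_\A(x,n)\le c\kappa^{-n}$, so $\A$ is fiber bunched. Let $\ell(u,t)=t$ and $j=(0,1)$. The segment $[-1,1]\times\{1\}$ is mapped into itself, so each return map has a fixed point $s(p)$ in it. For the constant sequence $p_0$ of ones, $s(p_0)=(1,1)$, and $\|s(p)-s(p_0)\|\le2\kappa^{n-1}$ if $\dist(p,p_0)\le\nu^n$. Thus $C$ is $\alpha$-H\"older at $p_0$, and the sequence in \eqref{onepoint} is bounded.

Let $(u,t)$ be a continuous invariant function for $\A$. Then $t$ is constant. Let $x^\pm_i=\pm1$ for $i<0$ and $x^\pm_i=0$ for $i\ge0$. Boundedness of $u$ along the backward orbit forces $u(x^\pm)=\pm t$. The function $u$ is constant along the forward orbits of $x^\pm$, which have the same limit, so $t=0$. Then $u=0$ at each point with infinitely many non-zero symbols in the past, and hence everywhere. So $\A$ and $\B$ are not continuously cohomologous.

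\subsection{Proof of Theorem \ref{sharp}}
We first build a three-dimensional block. Let $a:X\to[0,1]$ be a non-zero Lipschitz function vanishing near the orbit of a periodic point $q$. An orbit homoclinic to $q$ meets $\{a>0\}$ in a finite set. So by (B3) there are $x^+,x^-\in W^s(q)\cap W^u(q)$ on different orbits with $a(x^\pm)>0$. Choose a Lipschitz $g:X\to[-1,1]$ equal to $\pm1$ at the points of the orbit of $x^\pm$ where $a>0$. For a small $\e>0$ define $M_x\in SL(3,\R)$ by
$$
M_x(u,v,t)=(u+\e v',\,v',\,t),\qquad v'=v+\e\,a(x)(u-t\,g(x)).
$$
Write $a_k=a(f^kx)$, $g_k=g(f^kx)$ and $\Delta u_k=u_{k+1}-2u_k+u_{k-1}$. A sequence $(u_k,v_k,t)$ is an orbit of $M$ over the orbit of $x$ exactly when $v_k=(u_k-u_{k-1})/\e$ and
\begin{equation}\label{diff}
\Delta u_k=\e^2a_k(u_k-t\,g_k).
\end{equation}

Let $x=p$ be periodic and $t=1$. If $a_k\not\equiv0$, then $-\Delta+\e^2a$ is positive definite on periodic sequences, so \eqref{diff} has a unique periodic solution. It satisfies $|u_k|\le1$. Indeed, at a maximum greater than $1$ both sides of \eqref{diff} would vanish, forcing $u$ to be constant and $a_k\equiv0$; minima are treated in the same way. If $a_k\equiv0$ we take $u_k=0$. In both cases the return maps at $p$ fix the vector
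$$
e(p)=(u_0,\ (u_0-u_{-1})/\e,\ 1).
$$

\begin{lemma}\label{block}
The function $p\mapsto a(p)e(p)$ has modulus of continuity $O(1/|\log r|)$. The cocycle $M$ has no non-zero continuous invariant function.
\end{lemma}

\begin{proof}
Let $p,p'$ be periodic with $\dist(p,p')\le\Lambda^{-2n}$. Since $e$ is bounded and $a$ is Lipschitz, it suffices to show that $a(p)\|e(p)-e(p')\|\le c/n$. We may assume that $a_0=a(p)>0$. The difference $h=u-u'$ of the two solutions satisfies $|h_k|\le2$ and
$$
|\Delta h_k-\e^2a_kh_k|\le\zeta:=c\Lambda^{-n}\quad\text{for }|k|<n .
$$
We compare it with
$$
\eta_k=\frac2n\Big(|k|+\frac2{\e^2a_0}\Big)+\zeta\,(n^2-k^2).
$$
We have $\eta_{\pm n}\ge2$ and $\Delta\eta_k-\e^2a_k\eta_k\le-2\zeta$ for $|k|<n$. Hence $w=\eta\pm h$ satisfies $w_{\pm n}\ge0$ and $\Delta w_k<\e^2a_kw_k$ for $|k|<n$, so it cannot have a negative minimum on $[-n,n]$. Thus $|h_k|\le\eta_k$ there. Since $a_0\eta_k\le c/n$ for $k=0,-1$, the first statement follows.

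Let $(u,v,t)$ be a continuous invariant function. Then $t$ is constant, and $h_k=u(f^kx^\pm)\mp t$ is a bounded solution of $\Delta h_k=\e^2a_kh_k$. As $a_k=0$ for large $|k|$, the sequence $h$ is constant on each tail. Summation by parts gives
$$
\sum_k\big((h_{k+1}-h_k)^2+\e^2a_kh_k^2\big)=0,
$$
so $h=0$. By continuity $u(q)=t$ and $u(q)=-t$, so $t=0$. Then by positive definiteness $u$ vanishes on all periodic orbits that meet $\{a>0\}$. These are dense, so $u=v=0$.
\end{proof}

Now choose a Lipschitz $a^{(1)}:X\to[0,1]$ equal to $0$ near one periodic orbit and to $1$ near another, and let $a^{(2)}=1-a^{(1)}$. Let $M^{(i)}$ and $e^{(i)}$ be the objects built from $a^{(i)}$. We put
$$
\A=M^{(1)}\oplus M^{(2)},\qquad\ell=t^{(1)}+t^{(2)},\qquad s(p)=\big(a^{(1)}(p)e^{(1)}(p),\ a^{(2)}(p)e^{(2)}(p)\big).
$$
Then $\ell\A_x=\ell$, $\ell s(p)=1$, and the return maps fix $s(p)$. Fix a vector $j$ with $\ell j=1$, and define $\B$ and $C$ by \eqref{defB} and \eqref{defC}. They have determinant one, and $\A$ and $\B$ are $O(\e)$-close to the identity. By Lemma \ref{block}, $C$ extends to $X$ with the required modulus of continuity, and the cocycles are not continuously cohomologous.

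For $d>6$ we add an identity block. The space of continuous invariant functions then has dimension $d-6$ for $\A$ and at least $d-5$ for $\B$. \qed

\subsection{Proof of Theorem \ref{infinite}}
We normalize the metric on $X=\{0,1\}^\Z$ by taking $\nu=1/2$; any other choice is a power of it, and the proof is the same. Fix $\sigma$ with $2^\alpha<\sigma^2<2^\beta$, and $\eta>0$ with $1+\eta<\sigma$ and $\sigma^2(1+\eta)^3<2^\beta$. We write $L(Y,Y')$ for the space of bounded operators.

The spaces in the next lemma are modeled on the $J$- and $K$-functionals of real interpolation. Property (iii) is an obstruction of the type that underlies the twisted sums of Kalton and Peck \cite{KP}.

\begin{lemma}\label{spaces}
For each $m\in\N$ there are separable Banach spaces $Y$ and $Y_0$, an operator $J:Y\to Y_0$ with dense range, and invertible operators on $Y$ and $Y_0$, both denoted by $S$, such that $JS=SJ$, $\|S^{\pm1}\|\le\sigma$, and the following hold.
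\begin{itemize}
\item[(i)] $\|JS^k\|\le\sigma^{-|k|}$ for $k\in\Z$, and $\|S^ny\|\to\infty$ as $n\to\infty$ for $0\ne y\in Y$.
\item[(ii)] Each $b\in L(Y,Y)$ commuting with $S$ induces an operator on $Y_0$ of no larger norm, which commutes with $S$ and satisfies $bJ=Jb$.
\item[(iii)] There is a linear functional $\tau$ on $L(Y,Y_0)$ with $\tau(J)=1$, $\|\tau\|\le4$, and $|\tau(S^{-1}TS-T)|\le8\|T\|/m$ for all $T$.
\item[(iv)] Let $Y'$ be the space corresponding to any $m'$, and let $\kappa>0$. A continuous $t:X\to L(Y,Y')$ with $t(fx)=\kappa St(x)S^{-1}$ is constant, and it is zero if $\kappa\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=\lceil\sigma^{2m}\rceil$. For $i\in\Z$ consider the norm $|v|_i=\max\{\sigma^i\|v\|_\infty,\sigma^{-i}\|v\|_1\}$ on $\R^N$. H\"older's inequality gives
\begin{equation}\label{pairing}
|\langle v,v'\rangle|\le\sigma^{-|i-i'|}\,|v|_i\,|v'|_{i'} .
\end{equation}
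Let $Y$ be the space of sequences $(y_i)_{i\in\Z}$ in $\R^N$ with $\|y\|^2=\sum|y_i|_i^2<\infty$, and let $(Sy)_i=y_{i-1}$. We put
$$
\|y\|_0=\inf\Big\{\sum_k\sigma^{-|k|}\|y^{(k)}\|:\ y=\sum_kS^ky^{(k)}\Big\},
$$
where the sums are finite. By \eqref{pairing}, $|\langle v,y_i\rangle|\le|v|_i\|y\|_0$. So $\|\cdot\|_0$ is a norm, and the coordinates extend to the completion $Y_0$. Let $J$ be the inclusion. The bounds on $S^{\pm1}$, (i) and (ii) are immediate from the definitions.

For $T\in L(Y,Y_0)$, the diagonal $N\times N$ blocks satisfy $|\langle v,T_{ii}v\rangle|\le\|T\|\,|v|_i^2$. Let $0\le i\le m$ and $h=\lceil\sigma^{2i}\rceil\le N$. We average over all $v$ with $h$ entries equal to $\pm1$ and the rest zero. For such $v$ we have $|v|_i^2\le4h$, and the average of $\langle v,T_{ii}v\rangle$ is $(h/N)\tr T_{ii}$. Hence $|\tr T_{ii}|\le4N\|T\|$. Since $(S^{-1}TS)_{ii}=T_{i+1,i+1}$, the functional
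$$
\tau(T)=\frac1{mN}\sum_{i=0}^{m-1}\tr T_{ii}
$$
satisfies (iii).

The norm $|v|_i$ is comparable to $\sigma^{|i|}\|v\|_\infty$ uniformly in $i$. So in (iv), for fixed $l$, the blocks $t_{i+l,i}$, $i\in\Z$, form a bounded equicontinuous family of functions on $X$. They satisfy $t_{i+l,i}\circ f^n=\kappa^nt_{i+l-n,i-n}$ for $n\in\Z$. If $\kappa\ne1$, boundedness forces them to vanish. If $\kappa=1$, the functions $t_{i+l,i}\circ f^n$ are equicontinuous, so $t_{i+l,i}$ is constant by mixing.
\end{proof}

\noindent{\bf The cocycles.}
The space $V$ will be the $\ell^2$-sum of spaces $V_r$, $r\in\N$, with $\A$, $\B$ and $C$ block diagonal. Choose distinct numbers $\kappa_r\in[1,1+\eta]$. For a fixed $r$ put
$$
\Omega=\{0,1\}^r,\qquad n_r=2^{r-1}-1,\qquad\delta=\sigma^{-2n_r},\qquad\kappa=\kappa_r .
$$
Let $\e=\e_r>0$ be a small number specified below, and take $Y$, $Y_0$ from Lemma \ref{spaces} with $m\ge1/\e$. Let $Z$ be the space of sequences $(z_k)_{k\in\Z}$ in $Y_0$ with $\|z\|^2=\sum\sigma^{-2|k|}\|z_k\|_0^2<\infty$, and let $(S'z)_k=z_{k+1}$. The space $V_r$ consists of the families $(t_w,z_w,u_w)_{w\in\Omega}$ in $Y\times Z\times Y_0$, with squared norm
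$$
\Big\|\sum_wt_w\Big\|^2+\sum_w\big(\delta^2\|t_w\|^2+\|z_w\|^2+\|u_w\|_0^2\big).
$$
Let $\chi_w$ be the indicator function of the cylinder $x_0\dots x_{r-1}=w$. For each $w$ we let $\A_x$ act by
\begin{equation}\label{defA}
(t_w,z_w,u_w)\mapsto\kappa\,\Big(St_w,\ S'z_w,\ S\big(u_w+\e\,(z_{w,0}-5^r\chi_w(x)Jt_w)\big)\Big).
\end{equation}
Let $\ell=\sum_wt_w:V_r\to Y$, let $j_w:Y\to V_r$ be the inclusion as the coordinate $t_w$, and let $j$ be one of the $j_w$. Then $\|\ell\|\le1$, $\|j_w\|\le2$, $\|j_w-j\|\le2\delta$, and $\ell\A_x=\kappa S\ell$. We define $\B$ by \eqref{defB}, with $\kappa S$ in place of $S$.

Both $\A_x$ and $\B_x$ have the form $\kappa T(\Id+\e R_x)$. Here $T$ is constant, $\|T^{\pm1}\|\le\sigma$, and $R_x^2=0$. The norm and the Lipschitz constant of $R_x$ are bounded in terms of $r$, independently of $\e$ and $m$. We choose $\e$ so that both are at most $\eta$ for $\e R_x$. Then the direct sums $\A$ and $\B$ are Lipschitz, and their one-step distortion is at most $\sigma^2(1+\eta)^3<2^\beta$. So they satisfy \eqref{fb}.

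\vskip.2cm
\noindent{\bf Conjugacy of the periodic data.}
Define $e_w(x):Y\to V_r$ by letting $e_w(x)y$ have the coordinates
$$
t_w=y,\qquad z_{w,k}=5^r\chi_w(f^kx)JS^ky,
$$
and all other coordinates zero. By (i), the $k$-th term contributes at most $5^r\sigma^{-2|k|}$ to the norm of $e_w(x)$. By \eqref{defA}, $\A_xe_w(x)=e_w(fx)\,\kappa S$.

Since $2n_r+1<2^r$, some word of $\Omega$ does not occur in $x$ starting at any position $|k|\le n_r$. Let $w(x)$ be the lexicographically first such word, and put $s(x)=e_{w(x)}(x)$. Then \eqref{defC} defines a function $C_r$ on $X$ that conjugates the periodic data on $V_r$.

The coordinates $z_{w(x),k}$ of $s(x)$ vanish for $|k|\le n_r$, so $\|s(x)-j\|\le c\,5^r\sigma^{-2n_r}$. Suppose that $\dist(x,x')=2^{-l}$. If $l-r\ge n_r$, then $w(x)=w(x')$, and the terms with $|k|\le l-r$ agree. So in all cases
$$
\|s(x)-s(x')\|\le c\,5^r\sigma^{-2\max\{n_r,\,l-r\}}\le c\,10^r(2^\alpha\sigma^{-2})^{n_r}\dist(x,x')^\alpha ,
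$$
with $c$ independent of $r$. Since $n_r$ grows exponentially and $2^\alpha<\sigma^2$, these bounds are uniform in $r$. Hence $C=\bigoplus C_r$ is an $\alpha$-H\"older function from $X$ to $GL(V)$.

\vskip.2cm
\noindent{\bf Absence of a conjugacy.}
Suppose that $\bar C$ is a continuous conjugacy, and let $K$ bound $\|\bar C^{\pm1}\|$. Fix $r$, and regard $j$ and $\ell$ as maps to and from $V$. The operators $\iota(x)=\bar C(x)j$ and $\pi(x)=\ell\,\bar C(x)^{-1}$ satisfy
\begin{equation}\label{iotapi}
\A_x\iota(x)=\iota(fx)\,\kappa S,\qquad\pi(fx)\A_x=\kappa S\pi(x),\qquad\pi(x)\iota(x)=\Id .
\end{equation}

Let $V^0\subset V$ be the closed subspace where all $t$-coordinates vanish in all blocks. The vectors $\xi\in V^0$ with finitely many non-zero coordinates $z_{w,k}$ and $u_w$, all in the ranges of the maps $J$, are dense in $V^0$. For such $\xi$, (i) and \eqref{defA} give $\|\A^n_x\xi\|\le c_\xi\,((1+\eta)/\sigma)^n\to0$. By \eqref{iotapi}, $S^n\pi(x)\xi\to0$, and so $\pi(x)\xi=0$ by (i). Thus $\pi(x)$ vanishes on $V^0$.

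By \eqref{iotapi} and (iv), the $t$-coordinates of $\iota(x)$ vanish in the blocks $r'\ne r$, because $\kappa_{r'}\ne\kappa_r$. In the block $r$ they are constant operators $t_w$. The operator $\A_xj_w-\kappa j_wS$ takes values in $V^0$, so (iv) also applies to $b_w=\pi(x)j_w$. Hence $b_w$ is constant, commutes with $S$, and has norm at most $2K$. The last identity in \eqref{iotapi} becomes
\begin{equation}\label{sum}
\sum_{w\in\Omega}b_wt_w=\Id .
\end{equation}

The coordinates $u_w(x)$ and $z_{w,0}(x)$ of $\iota(x)$ in the block $r$ are elements of $L(Y,Y_0)$ of norm at most $2K$. By \eqref{defA} and \eqref{iotapi},
$$
S^{-1}u_w(fx)S-u_w(x)=\e\,\big(z_{w,0}(x)-5^r\chi_w(x)Jt_w\big).
$$
We integrate with respect to the uniform Bernoulli measure, and denote the averages of $u_w$ and $z_{w,0}$ by $\bar u_w$ and $\bar z_w$. We then multiply on the left by $b_w$, using (ii), and sum over $w$. By \eqref{sum},
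$$
(5/2)^rJ=\sum_wb_w\bar z_w-\e^{-1}(S^{-1}T_0S-T_0),\quad\text{where }\ T_0=\sum_wb_w\bar u_w .
$$
Both sums have norm at most $4K^22^r$. Applying $\tau$ and using $m\e\ge1$, we get $(5/2)^r\le48K^22^r$. This is false for large $r$. \qed

\end{document}
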